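\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\zd}{\mathbf Z^d}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The inverse Ising problem in infinite volume]{The Inverse Ising Problem in Infinite Volume and a Wiener Lemma for Pair Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of finding a pair interaction on $\zd$ whose Gibbs measure has a prescribed magnetization and two-point function. On the set of summable interactions that satisfy a finite-size mixing condition, the map from interactions to correlations is an analytic diffeomorphism onto an open subset of the even $\ell^1$-sequences. The condition holds for all ferromagnets above the critical temperature, and for the nearest-neighbour Ising model in every non-zero field. For subexponential weights, an interaction and its correlations belong to the same weighted $\ell^1$-spaces. The proofs combine estimates for block dynamics with positivity and Wiener's lemma.
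\end{abstract}

\maketitle

\section{Introduction}

Models in statistical mechanics are defined by interactions, whereas experiments and simulations produce correlation functions. The inverse problem asks for a pair interaction that reproduces a given density and a given two-point function. We consider it for Ising spins, or equivalently for lattice gases, on the infinite lattice $\zd$.

For Gaussian fields the solution is explicit. The covariance is the convolution inverse of the interaction. By Wiener's lemma, inversion is a bijection on the set of even summable sequences with positive Fourier transform. By the theorem of Gelfand, Raikov and Shilov \cite{GRS}, it also preserves weighted $\ell^1$-spaces with subexponential weights.

The most familiar non-Gaussian case is that of finitely many Ising spins, which is widely used in data analysis \cite{NZB}. No formula is available here, but the logarithm of the partition function is strictly convex. Hence every interior point of the set of possible first and second moments comes from exactly one interaction. Chayes, Chayes and Lieb \cite{CCL} developed such a theory for particle systems in finite volume.

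To state the problem in infinite volume, let $h\in\mathbf R$, and let $J$ be an even summable function on $\zd$ with $J(0)=0$. The formal Hamiltonian for the spins $\sigma_x=\pm1$ is
$$
-h\sum_x\sigma_x-\frac12\sum_{x,y}J(x-y)\sigma_x\sigma_y ,
$$
where the temperature has been absorbed in $h$ and $J$. A translation invariant Gibbs measure $\mu$ has the \emph{magnetization} and the \emph{truncated two-point function}
\begin{equation}\label{data}
m=\mu(\sigma_0),\qquad C(x)=\mu(\sigma_0\sigma_x)-m^2 .
\end{equation}
The task is to find $(h,J)$ when $m$ and the values $C(x)$, $x\ne0$, are given.

Uniqueness goes back to Griffiths and Ruelle \cite{GR}. For fluids it is known as Henderson's theorem \cite{He}. The direct problem is also well understood at high temperature, where the correlations depend differentiably or analytically on the interaction \cite{Gro,Ku,DS2}.

Existence is more difficult. There are infinitely many constraints, and convexity gives no control of the $\ell^1$-norm of a solution. Koralov \cite{Ko1} proved existence for lattice gases whose density $\rho$ is sufficiently small and whose pair density $\rho_2$ satisfies $\sum_{x\ne0}|\rho_2(x)-\rho^2|\le r\rho^2$ for a fixed $r<1$. In \cite{Ko2} he treated dilute hard-core gases in the continuum. Both proofs rest on the cluster expansion around the ideal gas. The existence of pair potentials for more general data is discussed in \cite{KLS}, and Zhang and Torquato \cite{ZT} conjecture that it holds very generally. The inverse Monte Carlo method \cite{LL}, which is Newton's method for this problem, also presupposes that the linearized problem is solvable. To our knowledge, even local solvability in infinite volume has remained open outside the perturbative regime.

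We settle the local problem in a large part of the one-phase region. Let $\beta_c$ be the critical coupling of the nearest-neighbour Ising ferromagnet on $\zd$. For this model our result reads as follows.

\begin{thm}\label{main}
Let $m_0$ and $C_0$ be the magnetization and the truncated two-point function of the nearest-neighbour Ising model on $\zd$ with coupling $\beta\ge0$ and field $h_0$. Assume that $h_0\ne0$ or $\beta<\beta_c$. Then there is an $\ep>0$ with the following property. If $m$ is real, $C$ is real and even, and
$$
|m-m_0|+\sum_{x\ne0}|C(x)-C_0(x)|<\ep ,
$$
then exactly one summable interaction $(h,J)$ has a translation invariant Gibbs measure which satisfies \eqref{data} for $x\neq0$. This interaction depends analytically on $(m,C)$. For each weight $v$ satisfying the GRS condition \eqref{grs}, we have $J\in\ell^1_v$ if and only if $C\in\ell^1_v$.
\end{thm}

At the excluded parameters, $h_0=0$ and $\beta\ge\beta_c$, either the Gibbs measure is not unique or $C_0$ is not summable.

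Theorem \ref{main} is a special case of a statement about an open set $\cU$ of summable interactions, on which the correlation map is a global diffeomorphism onto its image. The set $\cU$ contains Dobrushin's uniqueness region, all finite range interactions with strong mixing on cubes, and all ferromagnets of arbitrary range above the critical temperature. The interactions that solve the inverse problem may have infinite range and couplings of both signs.

The proof has three ingredients: (1) the invertibility of the generator of a block dynamics on a space that controls mixed differences of all orders, (2) the strict positivity of the fluctuations, and (3) Wiener's lemma.

The first replaces the cluster expansion and gives analyticity with respect to summable perturbations. Its first order version is the classical contraction estimate for stochastic Ising models, cf. \cite{AH,SZ}. Ott \cite{Ott} also used the dynamics, in a different way, to prove analyticity of the pressure in $(\beta,h)$.

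The second shows that the derivative of the correlation map is injective and that the Fourier transform of $C$ has no zeros.

The third gives surjectivity on $\ell^1$, because the derivative is a compact perturbation of convolution with $C*C$. Positivity and a Wiener lemma are combined in a similar way in the isomorphism theorems for Toeplitz operators in \cite{GT}.

We do not describe the whole range of the correlation map, and we do not treat hard cores or continuum systems.

Section \ref{sec2} contains the notation and the definition of $\cU$. In Section \ref{sec3} we prove that the correlation map is analytic, and in Section \ref{sec4} we invert it, with and without weights. In Section \ref{sec5} we verify the mixing condition for concrete models and deduce Theorem \ref{main}. An elementary estimate for the update kernels is proved in the Appendix.

\section{Preliminaries}\label{sec2}

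We refer to \cite{Ge} for general facts about Gibbs measures. Throughout, $|x|$ is the $\ell^1$-norm of $x\in\zd$, and $e_\alpha(x)=e^{\alpha|x|}$.

\subsection*{Weights and Sequence Spaces}
A \emph{weight} is an even function $v:\zd\to[1,\infty)$ with $v(0)=1$ and $v(x+y)\le v(x)v(y)$. A function $w:\zd\to[1,\infty)$ is \emph{$v$-moderate} if $w(x)\le w(y)v(x-y)$ for all $x,y$. Both $w=1$ and $w=v$ are $v$-moderate.

We let $X_v$ be the space of real even sequences $\Phi$ with $\|\Phi\|_v=\sum_x|\Phi(x)|v(x)<\infty$. For $v=1$ we write $X$ and $\|\Phi\|$. The \emph{GRS condition} for $v$ is
\begin{equation}\label{grs}
\lim_{n\to\infty}v(nx)^{1/n}=1,\qquad x\in\zd .
\end{equation}

\begin{lemma}\label{flat}
Let $v$ be a weight which satisfies \eqref{grs}, and let $\ep>0$. Then $v_\ep(x)=\inf_yv(x-y)e_\ep(y)$ is a weight, $v_\ep\le\min(v,e_\ep)$, and $v\le M_\ep v_\ep$ for some constant $M_\ep$.
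\end{lemma}

\begin{proof}
The first two assertions follow from the definition. Applying \eqref{grs} to the unit vectors gives $v\le M_\ep e_\ep$. Hence $v(x)\le M_\ep v(x-y)e_\ep(y)$ for every $y$.
\end{proof}

\subsection*{Interactions and Gibbs Measures}
Let $\Omega=\{-1,1\}^{\zd}$, with coordinates $\sigma_x$. We put $\sigma_A=\prod_{x\in A}\sigma_x$, and let $\tau_z$ be the translation with $\tau_z\sigma_x=\sigma_{x+z}$.

In the proofs we need complex interactions without translation invariance. Let $\cI_v$ be the complex Banach space of all $\Psi=(h_x,J_{xy})$ with $J_{xy}=J_{yx}$, $J_{xx}=0$ and
$$
\|\Psi\|_v=\sup_x\Big(|h_x|+\sum_y|J_{xy}|v(x-y)\Big)<\infty .
$$
A sequence $\Phi\in X_v$ is identified with the interaction $h_x=h=\Phi(0)$, $J_{xy}=J(x-y)=\Phi(x-y)$ for $x\ne y$. The two norms then agree. We set
$$
\theta_\Phi=h+\sum_yJ(y)\sigma_y,\qquad H_\Phi=h\sigma_0+\frac12\sum_yJ(y)\sigma_0\sigma_y .
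$$

Let $\Psi$ be real. A probability measure on $\Omega$ is a \emph{Gibbs measure} for $\Psi$ if, for each finite set $W$, the conditional probability of $\zeta\in\{\pm1\}^W$, given the spins $\eta$ outside $W$, is proportional to
\begin{equation}\label{dlr}
\exp\Big(\frac12\sum_{u,u'\in W}J_{uu'}\zeta_u\zeta_{u'}+\sum_{u\in W}b_u(\eta)\zeta_u\Big),\qquad
b_u(\eta)=h_u+\sum_{y\notin W}J_{uy}\eta_y .
\end{equation}
Gibbs measures exist and have full support.

Suppose that $\Phi\in X$ has a unique Gibbs measure. This measure is translation invariant, and we define the \emph{correlation map} $F$ by
$$
F(\Phi)(0)=m,\qquad F(\Phi)(x)=C(x),\quad x\ne0,
$$
with $m$ and $C$ as in \eqref{data}. The value $C(0)=1-m^2$ is determined by $m$.

We recall the uniqueness theorem (cf. \cite{GR}) and its short proof.

\begin{prop}\label{unique}
Let $\mu$ and $\mu'$ be translation invariant Gibbs measures for $\Phi\in X$ and $\Phi'\in X$, with the same $m$ and $C$. Then $\Phi=\Phi'$.
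\end{prop}

\begin{proof}
Let $s$ be the specific entropy. A translation invariant measure is a Gibbs measure for $\Phi$ if and only if it maximizes $s(\nu)+\nu(H_\Phi)$ among translation invariant probability measures $\nu$ \cite[Theorem 15.39]{Ge}. The measures $\mu$ and $\mu'$ agree on $H_\Phi$ and on $H_{\Phi'}$. Hence $s(\mu)\ge s(\mu')\ge s(\mu)$, and $\mu'$ is a Gibbs measure for both interactions. Thus $\theta_\Phi=\theta_{\Phi'}$ almost everywhere with respect to $\mu'$. By continuity and full support this holds everywhere, and $\Phi=\Phi'$.
\end{proof}

\subsection*{Difference Operators}
Let $\eta^{A,\pm}$ be the configuration $\eta$ with all spins in $A$ set equal to $\pm1$. For continuous $f$ and finite $A$ put
$$
\nabla_xf(\eta)=f(\eta^{x,+})-f(\eta^{x,-}),\qquad\nabla_A=\prod_{x\in A}\nabla_x,\qquad\delta_A(f)=\|\nabla_Af\|_\infty .
$$
Then $\delta_{A\cup x}(f)\le2\delta_A(f)$, and $|f(\eta)-f(\eta')|$ is at most the sum of $\delta_x(f)$ over the sites where $\eta$ and $\eta'$ differ. Induction on $|A|$ gives the Leibniz formula
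\begin{equation}\label{leibniz}
\nabla_A(fg)(\eta)=\sum_{B\subseteq A}(\nabla_Bf)(\eta^{A\setminus B,+})\,(\nabla_{A\setminus B}g)(\eta^{B,-}).
\end{equation}

For $0<\lambda\le1$ and a $v$-moderate $w$, let $\omega(A)=\lambda^{|A|}\max_{x\in A}w(x)$. A maximum over the empty set is always interpreted as $1$. We set
$$
\|f\|_{\cB_w}=\sum_A\omega(A)\delta_A(f),\qquad\|g\|_{\cD_w}=\sum_A|A|\,\omega(A)\delta_A(g),
$$
with sums over all finite sets. The first norm defines a Banach space $\cB_w$ of continuous complex functions. The second defines a Banach space $\cD_w$ of continuous functions modulo constants.

By \eqref{leibniz}, $\cB_1$ is a Banach algebra. It contains $\theta_\Phi$ and $H_\Phi$ for each $\Phi\in X$. Functions of finitely many spins are dense in $\cB_w$: freezing the spins outside a large cube does not increase any $\delta_A(f)$, so dominated convergence applies.

\subsection*{Block Updates}
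Fix a finite set $V\ne\emptyset$ and $T\in(0,\infty]$. From now on $W$ denotes a translate of $V$. For real $\Psi$, let $E_u$ be the operator which resamples the spin at $u$ according to \eqref{dlr}. For $T<\infty$ put
$$
K_W=\exp\Big(T\sum_{u\in W}(E_u-I)\Big).
$$
This is the Glauber dynamics in $W$, run for time $T$ with frozen exterior spins. For $T=\infty$, let $K_W$ resample all spins in $W$ according to \eqref{dlr}. In both cases $K_W$ is a Markov operator, symmetric with respect to every Gibbs measure for $\Psi$, and
\begin{equation}\label{block}
K_Wg(\eta)=\sum_{\zeta\in\{\pm1\}^W}k_W(\eta,\zeta)\,g(\zeta\eta_{W^c}).
\end{equation}
Here $\zeta\eta_{W^c}$ equals $\zeta$ on $W$ and $\eta$ elsewhere. We write $k^\Psi_W$ when the interaction needs to be indicated.

\begin{defn}\label{defU}
Let $\Phi\in X$. Numbers $c(x,u)\ge0$, $x\in\zd$, $u\in V$, are \emph{influence coefficients} for $K_V$ if
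\begin{equation}\label{infl}
\delta_x(K_Vg)\le\sum_{u\in V}c(x,u)\delta_u(g),\qquad x\in\zd,
\end{equation}
for every function $g$ of the spins in $V$. The set $\cU$ consists of all $\Phi\in X$ which, for some $V$ and $T$, have influence coefficients with $\sum_{x,u}c(x,u)<|V|$.
\end{defn}

It makes no difference whether $g$ is real or complex in \eqref{infl}. For $T=\infty$ this is the uniqueness condition of Dobrushin and Shlosman \cite{DS1}, in the matrix form used in \cite{SZ}. Allowing finite $T$ enables us to include non-zero fields at low temperature.

To keep track of constants, let $P=(V,T,\gamma,N)$ with $0<\gamma<1$ and $N>0$. We write $\Phi\in\cU_v(P)$ if $\Phi\in X_v$ has influence coefficients such that
\begin{equation}\label{quant}
\sum_{x,u}c(x,u)v(x-u)\le(1-\gamma)|V|,\qquad\|\Phi\|_v\le N,\qquad v\le2\ \text{ on }V-V .
\end{equation}

\subsection*{Holomorphic Maps}
We use two standard facts about maps between complex Banach spaces.

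(H1) A bounded map on an open set is holomorphic if its compositions with a point separating family of continuous linear functionals are holomorphic (cf. \cite{AN}).

(H2) Let $F$ be holomorphic and bounded by $M$ on the complex ball of radius $r$ about $\Phi\in X_v$. Suppose that $F$ maps real points into $X_v$ and that $\|DF(\Phi)^{-1}\|\le M$. Then there are $\rho\in(0,r)$ and $\rho'>0$, depending only on $r$ and $M$, such that $DF$ is invertible on the real ball of radius $\rho$ about $\Phi$, and the image of this ball contains the real ball of radius $\rho'$ about $F(\Phi)$. This follows from Cauchy's estimates and the contraction principle.

\section{Analyticity of the correlation map}\label{sec3}

In this section we prove the following result. The independence of the constants from the weight will be essential later.

\begin{thm}\label{analytic}
For each $P$ there are $\lambda,r,M>0$ such that the following hold for every weight $v$ and every $\Phi\in\cU_v(P)$.
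\begin{enumerate}
\item Each real $\Psi\in\cI_v$ with $\|\Psi-\Phi\|_v<r$ has a unique Gibbs measure $\mu^\Psi$. For $f\in\cB_1$, the function $\Psi\mapsto\mu^\Psi(f)$ extends to a bounded holomorphic function on the complex ball $\|\Psi-\Phi\|_v<r$.
\item If $w$ is $v$-moderate and $f\in\cB_w$, then there are numbers $a_f(y)\ge0$ such that, with respect to $\mu^\Phi$ and for all $f'\in\cB_1$,
$$
|\cov(f,f')|\le\sum_ya_f(y)\delta_y(f'),\qquad\sum_yw(y)a_f(y)\le M\|f\|_{\cB_w}.
$$
\item The map $F$ extends to a holomorphic map, bounded by $M$, from the ball of radius $r$ about $\Phi$ in the complexification of $X_v$ into this complexification.
\end{enumerate}
\end{thm}

We prepare the proof with three lemmas. For a kernel $q(\eta,\zeta)$, $\zeta\in\{\pm1\}^W$, which is continuous in $\eta$, put
$$
q_B=\sum_\zeta\delta_B(q(\cdot,\zeta)),\qquad v_W(B)=\max_{x\in B,\,u\in W}v(x-u),\qquad[q]_\lambda=\sum_B\lambda^{|B|}v_W(B)\,q_B .
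$$
The first lemma is proved in the Appendix.

\begin{lemma}\label{kernel}
Given $V,T,N$, there are $r_0,\lambda_0\in(0,1]$ and $M_0\ge1$ with the following property. Let $v\le2$ on $V-V$, and let $\Phi\in X_v$ with $\|\Phi\|_v\le N$. Then for each $W$ the map $\Psi\mapsto k_W^\Psi$ extends holomorphically, in the norm $[\,\cdot\,]_{\lambda_0}$, to the ball $\|\Psi-\Phi\|_v<r_0$ in $\cI_v$. On this ball $\sum_\zeta k^\Psi_W(\eta,\zeta)=1$ and $[k_W^\Psi]_{\lambda_0}\le M_0$.
\end{lemma}

\begin{lemma}\label{oneblock}
Let $Q$ be an operator of the form \eqref{block} whose kernel satisfies $\sum_\zeta q(\eta,\zeta)=0$. Then
$$
\|Qg\|_{\cB_w}\le\lambda^{-1}[q]_\lambda\sum_{A:\,|A\cap W|=1}\omega(A)\delta_A(g).
$$
\end{lemma}

\begin{proof}
The function $\eta\mapsto g(\zeta\eta_{W^c})$ does not depend on the spins in $W$. For any kernel $q$, formula \eqref{leibniz} therefore gives
\begin{equation}\label{expand}
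\nabla_AQg(\eta)=\sum_{B,D}\ \sum_\zeta(\nabla_Bq(\cdot,\zeta))(\eta^{D,+})\,(\nabla_Dg)(\zeta\eta^{B,-}_{W^c}),
\end{equation}
where $A=B\cup D$ runs over the partitions of $A$ with $D\cap W=\emptyset$. Since $\sum_\zeta\nabla_Bq(\cdot,\zeta)=0$, we may subtract from the last factor its value at a fixed $\zeta$. Hence the sum over $\zeta$ is bounded by
\begin{equation}\label{term}
q_B\sum_{u\in W}\delta_{D\cup u}(g).
\end{equation}
Because $w$ is $v$-moderate,
\begin{equation}\label{omega}
\omega(B\cup D)\le\lambda^{|B|-1}\Big(\max_{x\in B}v(x-u)\Big)\omega(D\cup u),\qquad u\in W .
\end{equation}
Each set which meets $W$ in exactly one point has a unique representation $D\cup u$. The result follows by summing over $B$, $D$ and $u$.
\end{proof}

For a family of block operators $K_W$ whose kernels have row sums $1$, we define
$$
\cL:\mathbf C\oplus\cD_w\to\cB_w,\qquad\cL(a,g)=a+\sum_W(g-K_Wg).
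$$
The identity has the form \eqref{block}, with a kernel of norm at most $2\cdot4^{|V|}$ when $v\le2$ on $V-V$. Moreover, a set $A$ meets at most $|V||A|$ translates of $V$. If $\lambda\le\lambda_0$ and $[k_W]_{\lambda_0}\le M_0$ for all $W$, then Lemma \ref{oneblock} shows that the series converges absolutely in $\cB_w$. It also gives a bound for $\cL$ which depends only on $V$, $\lambda$ and $M_0$.

The next lemma is the main estimate. The influence coefficients control the terms in which one difference falls on the kernel. All other terms carry an extra factor $\lambda$.

\begin{lemma}\label{invert}
Let the $K_W$ be the translates of a Markov operator $K_V$ of the form \eqref{block}. Assume that $[k_V]_{\lambda_0}\le M_0$, and that the first and third conditions in \eqref{quant} hold. Let $\lambda\le\lambda_0$ satisfy
$$
\lambda(M_0\lambda_0^{-2}+4|V|^2)\le\gamma/2 .
$$
Then $\cL$ is invertible, and $\|\cL^{-1}\|$ is bounded in terms of $V$, $\gamma$, $\lambda$ and $M_0$.
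\end{lemma}

\begin{proof}
Let $f=\cL(a,g)$ and $A\ne\emptyset$. Choose $\eta$ at which $|\nabla_Ag|$ is maximal. After multiplication by a unimodular constant we may assume that $\nabla_Ag(\eta)=\delta_A(g)$. In
$$
\nabla_Af(\eta)=\sum_W\big(\nabla_Ag(\eta)-\nabla_AK_Wg(\eta)\big)
$$
we expand the last term by \eqref{expand}.

The term with $B=\emptyset$ occurs only when $W\cap A=\emptyset$. It is an average of values of $\nabla_Ag$, so its real part is at most $\delta_A(g)$. The terms with $|B|\ge2$ are bounded by \eqref{term} with $q=k_W$. For $B=\{x\}$ we apply \eqref{infl} to the function $\zeta\mapsto(\nabla_Dg)(\zeta\eta^{B,-}_{W^c})$.

Put $c_W(\{x\},u)=c(x-z,u-z)$ when $W=V+z$, and $c_W(B,u)=(k_W)_B$ when $|B|\ge2$. Let $n(A)$ be the number of translates $W$ that meet $A$. Taking real parts, we obtain
\begin{equation}\label{maxpr}
n(A)\delta_A(g)\le\delta_A(f)+\sum_W\ \sum_{B\ne\emptyset,\,D}\ \sum_{u\in W}c_W(B,u)\,\delta_{D\cup u}(g),
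\end{equation}
with $B$ and $D$ as in \eqref{expand}.

We multiply by $\omega(A)$, sum over $A$ and use \eqref{omega}. For a fixed set $A'=D\cup u$ and a fixed $u\in A'$, the coefficient of $\omega(A')\delta_{A'}(g)$ on the right-hand side is at most
\begin{multline*}
\sum_{W\ni u}\Big(\sum_xc_W(\{x\},u)v(x-u)+\sum_{|B|\ge2}\lambda^{|B|-1}v_W(B)(k_W)_B\Big)\\
\le(1-\gamma+\lambda M_0\lambda_0^{-2})|V| .
\end{multline*}
Consequently
\begin{equation}\label{upper}
\sum_An(A)\omega(A)\delta_A(g)\le\|f\|_{\cB_w}+(1-\gamma+\lambda M_0\lambda_0^{-2})|V|\,\|g\|_{\cD_w}.
\end{equation}

Let $p(A)$ be the number of two-point subsets $\{x,y\}$ of $A$ with $x-y\in V-V$. By inclusion and exclusion, $n(A)\ge|V|(|A|-p(A))$. For such a pair and $A'=A\setminus x$ we have $\omega(A)\le2\lambda\omega(A')$ and $\delta_A(g)\le2\delta_{A'}(g)$. Given $A'$ and $y\in A'$, there are at most $|V|^2$ choices of $x$. Hence
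$$
\sum_Ap(A)\omega(A)\delta_A(g)\le4\lambda|V|^2\|g\|_{\cD_w}.
$$
Together with \eqref{upper} and the choice of $\lambda$, this gives
$$
\tfrac12\gamma|V|\,\|g\|_{\cD_w}\le\|f\|_{\cB_w}.
$$
Since $a=f-\cL(0,g)$, we get a corresponding bound for $|a|$. Thus $\cL$ is bounded below.

For $0\le s\le1$, the kernel $sk_V+(1-s)2^{-|V|}$ satisfies the same hypotheses, with coefficients $sc(x,u)$. The corresponding operators $\cL^s$ depend continuously on $s$ and are uniformly bounded below. Since $\cL^0(a,\sigma_A)=a+n(A)\sigma_A$, the range of $\cL^0$ contains all functions of finitely many spins. It is also closed, so $\cL^0$ is invertible. By the method of continuity, $\cL^1=\cL$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Choose $r_0,\lambda_0,M_0$ as in Lemma \ref{kernel} and $\lambda$ as in Lemma \ref{invert}. Let $\cL_\Psi$ be the operator $\cL$ formed with the kernels $k_W^\Psi$. The map $\Psi\mapsto\cL_\Psi$ is bounded on the ball $\|\Psi-\Phi\|_v<r_0$. The values $\cL_\Psi(a,g)(\eta)$ are uniformly convergent series of holomorphic functions, so the map is holomorphic by (H1).

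By Lemma \ref{invert}, Cauchy's estimate and a Neumann series, there are $r\le r_0/2$ and $M_1$, depending only on $P$, such that $\cL_\Psi$ is invertible and $\|\cL_\Psi^{-1}\|\le M_1$ when $\|\Psi-\Phi\|_v<r$. This holds for every $v$-moderate $w$, and the inverses are restrictions of the inverse for $w=1$. We define $\mu^\Psi(f)$ and $g=g^\Psi$ by
\begin{equation}\label{poisson}
f=\mu^\Psi(f)+\sum_W(g-K_Wg).
\end{equation}

(1) Let $\Psi$ be real. Every Gibbs measure $\mu$ for $\Psi$ is invariant under all $K_W$. Integration of \eqref{poisson} gives $\mu(f)=\mu^\Psi(f)$ for $f\in\cB_1$. This proves uniqueness, and \eqref{poisson} provides the holomorphic extension.

(2) By \eqref{poisson} and the symmetry of $K_W$,
$$
\cov(f,f')=\frac12\sum_W\iint\big(g(\eta)-g(\eta')\big)\big(f'(\eta)-f'(\eta')\big)K_W(\eta,d\eta')\,\mu^\Phi(d\eta).
$$
Hence we may take $a_f(y)=\sum_{W\ni y}\sum_{u\in W}\delta_u(g)$. Since $w(y)\le2w(u)$ for $y,u\in W$,
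$$
\sum_yw(y)a_f(y)\le2|V|^2\lambda^{-1}\|g\|_{\cD_w}\le2|V|^2\lambda^{-1}M_1\|f\|_{\cB_w}.
$$

(3) Write $\partial_y=\partial/\partial h_y$. For real $\Psi$, adding $t$ to $h_y$ multiplies the Gibbs measure by $e^{t\sigma_y}$, up to normalization. Thus $\partial_y\mu^\Psi(\sigma_0)=\cov(\sigma_0,\sigma_y)$. We may therefore extend $F$ by
$$
F(\Psi)(0)=\mu^\Psi(\sigma_0),\qquad F(\Psi)(y)=\partial_y\mu^\Psi(\sigma_0),\quad y\ne0 .
$$
For translation invariant $\Psi$ this sequence is even, by the identity theorem.

Differentiation of \eqref{poisson} with $f=\sigma_0$ gives
$$
\partial_y\mu^\Psi(\sigma_0)=\mu^\Psi\Big(\sum_{W\ni y}(\partial_yK_W)g\Big).
$$
The kernel $\partial_yk_W$ has row sums $0$, and $[\partial_yk_W]_\lambda\le2M_0/r_0$ by Cauchy's estimate. Lemma \ref{oneblock} with $w=1$ yields
$$
|\partial_y\mu^\Psi(\sigma_0)|\le\frac{2M_0M_1}{\lambda r_0}\sum_{W\ni y}\ \sum_{|A\cap W|=1}\lambda^{|A|}\delta_A(g).
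$$
In this sum $v(y)\le2\max_{x\in A}v(x)$. Hence
$$
\sum_yv(y)|\partial_y\mu^\Psi(\sigma_0)|\le\frac{4M_0M_1|V|^2}{\lambda r_0}\|g\|_{\cD_v}.
$$
Finally, $\|g\|_{\cD_v}\le M_1\|\sigma_0\|_{\cB_v}\le3M_1$. Thus $F$ is bounded by a constant depending only on $P$, and it is holomorphic by (H1).
\end{proof}

The next lemma shows that Theorem \ref{analytic} applies uniformly near each point of $\cU$.

\begin{lemma}\label{open}
For each $\Phi^*\in\cU$ there are $P$ and $r_1>0$ such that every $\Phi\in X$ with $\|\Phi-\Phi^*\|<r_1$ belongs to $\cU_1(P)$. If such a $\Phi$ has finite support, then there is an $\alpha>0$ such that $\Phi\in\cU_v(P)$ for all weights $v\le e_\alpha$.
\end{lemma}

\begin{proof}
Choose $V,T,c$ for $\Phi^*$, and $\gamma>0$ with $\sum c(x,u)\le(1-3\gamma)|V|$. Put $N=\|\Phi^*\|+2$ and $q=k_V^\Phi-k_V^{\Phi^*}$. Then $c'(x,u)=c(x,u)+q_{\{x\}}$ are influence coefficients for $\Phi$. By Lemma \ref{kernel}, $\sum_xq_{\{x\}}\le\gamma$ if $r_1\le1$ is small enough. Thus $\sum c'(x,u)\le(1-2\gamma)|V|$.

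If $\Phi$ has finite support, then $k_V^\Phi$ depends on finitely many spins. We may then replace $c'(x,u)$ by $0$ for all but finitely many $x$, and \eqref{quant} holds for $v\le e_\alpha$ when $\alpha$ is small.
\end{proof}

For $\Phi\in\cU$, real $f,f'\in\cB_1$ and $\xi\in\mathbf R^d$, set
$$
(f,f')_\xi=\sum_ze^{i\langle z,\xi\rangle}\cov(f,\tau_zf').
$$
By Theorem \ref{analytic}(2) the series converges absolutely, and the form is continuous on $\cB_1\times\cB_1$. Up to conjugation, it is the limit over large cubes $\Lambda$ of $|\Lambda|^{-1}$ times the Hermitian covariance of the sums $\sum_{z\in\Lambda}e^{i\langle z,\xi\rangle}\tau_zf$ and $\sum_{z\in\Lambda}e^{i\langle z,\xi\rangle}\tau_zf'$. Therefore
\begin{equation}\label{cs}
(f,f)_\xi\ge0,\qquad|(f,f')_\xi|^2\le(f,f)_\xi\,(f',f')_\xi .
\end{equation}

\begin{cor}\label{response}
Let $\Phi\in\cU$ and $\dot\Phi\in X$, and let $f\in\cB_1$ be real. Then
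$$
\frac d{dt}\mu^{\Phi+t\dot\Phi}(f)\Big|_{t=0}=(f,H_{\dot\Phi})_0 .
$$
\end{cor}

\begin{proof}
For a cube $\Lambda$, the function $H_\Lambda=\sum_{z\in\Lambda}\tau_zH_{\dot\Phi}$ corresponds to an interaction $\dot\Phi_\Lambda\in\cI_1$ of norm at most $\|\dot\Phi\|$. For small real $t$, the Gibbs measure of $\Phi+t\dot\Phi_\Lambda$ is proportional to $e^{tH_\Lambda}\mu^\Phi$. Hence the derivative of $\mu^{\Phi+t\dot\Phi_\Lambda}(f)$ at $t=0$ is $\cov(f,H_\Lambda)$.

As $\Lambda$ increases to $\zd$, the conditional probabilities \eqref{dlr} converge uniformly to those of $\Phi+t\dot\Phi$. By uniqueness, the Gibbs measures converge weakly to $\mu^{\Phi+t\dot\Phi}$. The functions $t\mapsto\mu^{\Phi+t\dot\Phi_\Lambda}(f)$ are holomorphic and uniformly bounded on a fixed disc. By Vitali's theorem their derivatives at $0$ converge as well.
\end{proof}

\section{Mapping properties of the correlation map}\label{sec4}

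We now invert $F$. The first theorem concerns summable interactions.

\begin{thm}\label{diffeo}
The set $\cU$ is open in $X$, and $F$ is a real analytic diffeomorphism from $\cU$ onto an open subset of $X$.
\end{thm}

The second theorem shows that the interaction can be no less localized than its correlations, and conversely.

\begin{thm}\label{weighted}
For a weight $v$ the following conditions are equivalent.
\begin{enumerate}
\item $v$ satisfies the GRS condition \eqref{grs}.
\item For all $\Phi\in\cU$, we have $\Phi\in X_v$ if and only if $F(\Phi)\in X_v$.
\end{enumerate}
In this case $F$ is a real analytic diffeomorphism from $\cU\cap X_v$ onto $F(\cU)\cap X_v$ in the norm of $X_v$. Furthermore, $\Phi\in\cU$ decays exponentially if and only if $F(\Phi)$ does.
\end{thm}

The proofs depend on two properties of the derivative $DF$. The first is positivity, a Cram\'er--Rao type form of the strict convexity of the pressure. The test function in its proof is the one used for interaction screening in \cite{VMLC}.

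\begin{lemma}\label{positive}
Let $\Phi\in\cU$. Then $\widehat C(\xi)=\sum_xC(x)e^{i\langle x,\xi\rangle}>0$ for all $\xi$, and $DF(\Phi)$ is injective on $X$.
\end{lemma}

\begin{proof}
Let $\mu=\mu^\Phi$ and $\psi=\sigma_0e^{-\sigma_0\theta_\Phi}\in\cB_1$. Given the other spins, $\sigma_0=\pm1$ has probability proportional to $e^{\pm\theta_\Phi}$. Hence
\begin{equation}\label{screen}
\mu(\psi G)=0\quad\text{if $G$ is bounded and does not depend on $\sigma_0$.}
\end{equation}
It follows that $(\psi,\sigma_0)_\xi=\mu(e^{-\sigma_0\theta_\Phi})>0$. By \eqref{cs}, $\widehat C(\xi)=(\sigma_0,\sigma_0)_\xi>0$.

Next assume that $DF(\Phi)\dot\Phi=0$, and put $H=H_{\dot\Phi}$. Then $\mu(\sigma_0)$ and all $\mu(\sigma_0\sigma_x)$ have derivative $0$ in the direction $\dot\Phi$. By Corollary \ref{response}, $(\sigma_0,H)_0=(\sigma_0\sigma_x,H)_0=0$. The series that defines $H$ converges in $\cB_1$, so $(H,H)_0=0$. By \eqref{cs}, $(f,H)_0=0$ for every real $f\in\cB_1$.

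Take $f=\psi\theta_{\dot\Phi}$. The terms of $\sum_z\tau_zH$ that contain $\sigma_0$ add up to $\sigma_0\theta_{\dot\Phi}$. Hence \eqref{screen} gives
$$
0=(f,H)_0=\mu\big(\theta_{\dot\Phi}^2\,e^{-\sigma_0\theta_\Phi}\big).
$$
Since $\mu$ has full support, $\theta_{\dot\Phi}=0$, that is, $\dot\Phi=0$.
\end{proof}

The second property is the structure of $DF$. Let $\Gamma_\Phi$ be convolution with $C*C$ on $X$, where $C$ includes the value $C(0)=1-m^2$. For $\dot\Phi=(\dot h,\dot J)$ put
$$
S\dot\Phi=(a,\dot J),\qquad a=\dot h+m\sum_y\dot J(y).
$$
Then $S-I$ has rank at most one, and $S$ and $S^{-1}$ have norm at most $2$ on every $X_v$.

\begin{lemma}\label{structure}
Let $\Phi\in\cU$ have finite support. Then $C$ decays exponentially, and $DF(\Phi)=(\Gamma_\Phi+E)S$, where $E$ is given by a matrix with
$$
|E(x,y)|\le Me^{-\alpha(|x|+|y|)}
$$
for some $M,\alpha>0$.
\end{lemma}

\begin{proof}
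By Lemma \ref{open}, $\Phi\in\cU_v(P)$ with $v=e_{\alpha_0}$, for some $P$ and $\alpha_0>0$. We apply Theorem \ref{analytic}(2) to $f=\sigma_A$ and $w=e^{\alpha_0\dist(\cdot,A)}$. Since $\|\sigma_A\|_{\cB_w}=(1+2\lambda)^{|A|}$, we get
\begin{equation}\label{cluster}
|\cov(\sigma_A,\sigma_{A'})|\le M'e^{-\alpha_0\dist(A,A')}\qquad\text{when }|A|\le3 .
\end{equation}
In particular $C$ decays exponentially.

Let $\kappa_3$ and $\kappa_4$ be the joint cumulants of three and four spins. Up to four points of diameter $R>0$ can be split into two groups at distance at least $R/3$. A cumulant is a polynomial in the moments, and it vanishes when the moments factorize over two groups. By \eqref{cluster}, $\kappa_3$ and $\kappa_4$ are therefore $O(e^{-\alpha_0R/3})$.

Put $s_x=\sigma_x-m$. In the form $(\cdot,\cdot)_0$ we may drop constants and translate each argument. Thus $H_{\dot\Phi}$ may be replaced by $as_0+\frac12\sum_y\dot J(y)s_0s_y$. We apply Corollary \ref{response} to $s_0$ and $s_0s_x$, and use
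$$
\cov(s_0s_x,s_zs_{z+y})=\kappa_4(0,x,z,z+y)+C(z)C(z+y-x)+C(z+y)C(z-x).
$$
For the derivatives of $m$ and $C$ in the direction $\dot\Phi$ this gives
\begin{align*}
\dot m&=a\widehat C(0)+\frac12\sum_{y,z}\dot J(y)\kappa_3(0,z,z+y),\\
\dot C(x)&=(C*C*\dot J)(x)+a\sum_z\kappa_3(0,x,z)+\frac12\sum_{y,z}\dot J(y)\kappa_4(0,x,z,z+y).
\end{align*}
Hence the asserted formula holds with
\begin{align*}
E(0,0)&=\widehat C(0)-(C*C)(0),\\
E(0,y)&=\tfrac12\textstyle\sum_z\kappa_3(0,z,z+y)-(C*C)(y),\\
E(x,0)&=\textstyle\sum_z\kappa_3(0,x,z)-(C*C)(x),\\
E(x,y)&=\tfrac12\textstyle\sum_z\kappa_4(0,x,z,z+y),
\end{align*}
for $x,y\ne0$. The bound for $E$ follows from the decay of $C$, $\kappa_3$ and $\kappa_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diffeo}]
By Lemma \ref{open} and Theorem \ref{analytic}, $\cU$ is open and $F:\cU\to X$ is real analytic. In particular, $\Phi\mapsto DF(\Phi)-\Gamma_\Phi$ is continuous in operator norm. When $\Phi$ has finite support, this operator equals $ES+\Gamma_\Phi(S-I)$ by Lemma \ref{structure}, and is compact. Such $\Phi$ are dense in $\cU$, so $DF(\Phi)-\Gamma_\Phi$ is compact for all $\Phi\in\cU$.

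By Lemma \ref{positive}, $\widehat C$ has no zeros. Wiener's lemma shows that $C$ has a convolution inverse in $\ell^1$, which is real and even. Hence $\Gamma_\Phi$ is invertible on $X$, and $DF(\Phi)$ is a Fredholm operator of index zero. It is injective by Lemma \ref{positive}, and therefore invertible.

By the inverse function theorem, $F$ is a local analytic diffeomorphism. It is injective by Proposition \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Fix $\Phi^*\in\cU$. We first show that $F$ can be inverted near $\Phi^*$ on balls of a fixed size, for all sufficiently flat weights.

Take $P$ and $r_1$ from Lemma \ref{open}, and $r$ and $M$ from Theorem \ref{analytic}. We increase $M$ so that $M\ge16\|DF(\Phi^*)^{-1}\|$, and let $\rho$ and $\rho'$ be given by (H2). Choose $\Phi\in\cU$ with finite support, so close to $\Phi^*$ that
\begin{equation}\label{close}
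\|\Phi-\Phi^*\|<\min(r_1,\rho),\qquad\|F(\Phi)-F(\Phi^*)\|<\rho'
\end{equation}
and $\|DF(\Phi)^{-1}\|\le M/8$.

By Lemma \ref{structure}, the operator $R=DF(\Phi)S^{-1}$ has a matrix with $|R(x,y)|\le M'e^{-\alpha|x-y|}$. Also $\|R^{-1}\|\le M/4$ on $X$. We conjugate by a weight, as in the Combes--Thomas argument \cite{CT}. If $\tilde v\le e_\ep$ is a weight, then $|\tilde v(x)/\tilde v(y)-1|\le e^{\ep|x-y|}-1$. Hence, in the operator norm on $X$,
$$
\|\tilde vR\tilde v^{-1}-R\|\le M'\sum_xe^{-\alpha|x|}(e^{\ep|x|}-1),
$$
and the right-hand side tends to $0$ with $\ep$. For small $\ep$ it follows that $\|R^{-1}\|\le M/2$ and $\|DF(\Phi)^{-1}\|\le M$ on $X_{\tilde v}$. By Lemma \ref{open} we also have $\Phi\in\cU_{\tilde v}(P)$. Theorem \ref{analytic} and (H2) now give the following statement, for all small $\ep$ and all weights $\tilde v\le e_\ep$.

\smallskip
$(*)$ On the ball $\|\Psi-\Phi\|_{\tilde v}<\rho$ in $X_{\tilde v}$, the map $F$ is analytic with values in $X_{\tilde v}$ and has an invertible derivative. The image of this ball contains the ball of radius $\rho'$ about $F(\Phi)$ in $X_{\tilde v}$.
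\smallskip

Assume (1), and take $\tilde v=v_\ep$ from Lemma \ref{flat}. Then $X_{v_\ep}=X_v$ with equivalent norms. By dominated convergence, $\|Y\|_{v_\ep}\to\|Y\|$ as $\ep\to0$ for each $Y\in X_v$. Both $\Phi$ and $F(\Phi)$ belong to $X_v$.

If $\Phi^*\in X_v$, then \eqref{close} gives $\|\Phi^*-\Phi\|_{v_\ep}<\rho$ for small $\ep$. By $(*)$, $F(\Phi^*)\in X_v$, and $F$ is a local analytic diffeomorphism of $X_v$ at $\Phi^*$.

If $F(\Phi^*)\in X_v$, then \eqref{close} gives $\|F(\Phi^*)-F(\Phi)\|_{v_\ep}<\rho'$ for small $\ep$. By $(*)$, $F(\Phi^*)=F(\Psi)$ for some $\Psi\in X_v$. Proposition \ref{unique} shows that $\Phi^*=\Psi\in X_v$.

This proves (2) and the diffeomorphism property. The same argument with $e_\ep$ in place of $v_\ep$ proves the assertion on exponential decay.

Finally, suppose that (1) fails. By submultiplicativity there are $x_0\ne0$ and $b>1$ with $v(nx_0)\ge b^n$ for all $n\ge1$. Let $\Phi(\pm x_0)=\beta>0$, and $\Phi=0$ elsewhere. This system consists of independent Ising chains, so $C(nx_0)=(\tanh\beta)^{|n|}$ and $C=0$ elsewhere. By Proposition \ref{examples}(2) below, $\Phi\in\cU\cap X_v$. If $b\tanh\beta>1$, then $F(\Phi)\notin X_v$, so (2) fails.
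\end{proof}

\section{Examples of interactions with a solvable inverse problem}\label{sec5}

In this section we show that the standard regimes of uniqueness belong to $\cU$. We first recall two mixing conditions.

A finite range interaction has \emph{strong mixing on cubes} if there are $M,\alpha>0$ such that the following holds for arbitrarily large cubes $V$. For $x\notin V$ and $\Delta\subseteq V$, changing the exterior spin at $x$ changes the marginal on $\Delta$ of the distribution \eqref{dlr} by at most $M|\Delta|e^{-\alpha\dist(x,\Delta)}$ in total variation.

A finite range ferromagnet has \emph{weak mixing} if the expectations of $\sigma_0$ in $[-L,L]^d$ with plus and with minus boundary conditions differ by an amount exponentially small in $L$.

\begin{prop}\label{examples}
An interaction $\Phi=(h,J)\in X$ belongs to $\cU$ in each of the following cases.
\begin{enumerate}
\item Dobrushin's condition $\frac12\sum_x\delta_x(\tanh\theta_\Phi)<1$ holds. This is true if $\sum_x\tanh|J(x)|<1$, and for any $J$ if $|h|$ is large enough.
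\item $J\ge0$, $h$ is arbitrary, and $\chi=\sum_xG(x)<\infty$. Here $G$ is the two-point function of $(0,J)$ with free boundary conditions.
\item $\Phi$ has finite range and strong mixing on cubes.
\item $J\ge0$, and $\Phi$ has finite range and weak mixing.
\end{enumerate}
\end{prop}

By \cite{ABF}, the condition $\chi<\infty$ in (2) holds at all temperatures above the critical one.

\begin{proof}
Condition \eqref{infl} holds if, for each $\eta$, the distributions $k_V(\eta^{x,+},\cdot)$ and $k_V(\eta^{x,-},\cdot)$ have a coupling under which the spins at each $u$ differ with probability at most $c(x,u)$. In (1)--(3) we take $T=\infty$, so that $c(x,u)=0$ is allowed for $x\in V$.

(1) Take $V=\{0\}$ and $c(x,0)=\frac12\delta_x(\tanh\theta_\Phi)$. This number is at most $\tanh|J(x)|$. If $|h|\ge\sum_y|J(y)|$, it is also at most $|J(x)|\cosh^{-2}(|h|-\sum_y|J(y)|)$.

(2) We use the inequality of Ding, Song and Sun \cite{DSS}. It states that in a finite ferromagnet with arbitrary real external fields, the covariance of two spins is at most their correlation in zero field. By Griffiths' inequality, the latter is at most $G(z-u)$ for sites $z,u\in V$.

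Changing the exterior spin at $x$ from $-1$ to $1$ increases the field $b_z$ by $2J(x-z)\ge0$. The two distributions therefore have a monotone coupling. Under it, the probability of disagreement at $u$ is half the difference of the expectations of $\sigma_u$. Interpolating linearly between the fields, we find that we may take
$$
c(x,u)=\sum_{z\in V}J(x-z)G(z-u),\qquad x\notin V .
$$
The sum of these coefficients is at most $\chi\sum_{z\in V,\,x\notin V}J(x-z)$. Since $J$ is summable, this is $o(|V|)$ for large cubes.

(3) Let $V$ be a cube of side $L$, and put $\ell=2d\alpha^{-1}\log L$. For $x\notin V$, couple the two distributions so that they agree on $\{u\in V:|u-x|\ge\ell\}$, except with probability $ML^{-d}$. We may take $c(x,u)=1$ when $|u-x|<\ell$ and $c(x,u)=ML^{-d}$ otherwise. Only $O(L^{d-1})$ sites $x\notin V$ have any influence. The sum of the coefficients is thus $O(L^{d-1}(\log L)^d)=o(|V|)$.

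(4) We construct the Glauber dynamics, for all initial states and all volumes, from the same Poisson clocks and the same uniform variables. This coupling is monotone. By the theorem of Martinelli and Olivieri \cite{MO}, weak mixing implies that the infinite volume processes started from all plus and all minus differ at a given site at time $T$ with probability at most $Me^{-\alpha T}$. By monotonicity, the same bound holds for any two initial states.

A disagreement can pass from $x$ to $u$ only along a chain of successive clock rings, with steps no longer than the range $R$. If each site has $n_0$ other sites within this range, such a chain exists before time $T$ with probability at most
$$
\sum_{n\ge|x-u|/R}\frac{(n_0T)^n}{n!}\le e^{bT-|x-u|},\qquad b=n_0e^R .
$$
In the same way, the processes in $V$ and in $\zd$ with a common initial state differ at $u$ with probability at most $\sum_{y\notin V}e^{bT-|y-u|}$. Hence we may take
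$$
c(x,u)=\min\Big\{e^{bT-|x-u|},\ Me^{-\alpha T}+2\sum_{y\notin V}e^{bT-|y-u|}\Big\}.
$$
The sum $\sum_x\min\{e^{bT-|x|},2Me^{-\alpha T}\}$ is $O(T^de^{-\alpha T})$, and we fix $T$ so that it is at most $1/2$. Then $\sum_xc(x,u)\le1/2$ for all $u$ beyond a fixed distance from $V^c$. For the remaining $u$ this sum is bounded independently of $V$. Thus $\sum_{x,u}c(x,u)\le|V|/2+o(|V|)$ for large cubes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi_0$ be the nearest-neighbour interaction. If $\beta<\beta_c$, then $\Phi_0\in\cU$ by \cite{ABF} and Proposition \ref{examples}(2). If $h_0\ne0$, then the model has weak mixing for every $\beta$; see \cite{Ott}, and \cite{SS} for $d=2$. In this case $\Phi_0\in\cU$ by Proposition \ref{examples}(4).

By Theorem \ref{diffeo}, $F(\cU)$ contains a ball about $F(\Phi_0)$, and $F^{-1}$ is analytic there. Uniqueness among all summable interactions is Proposition \ref{unique}. The last assertion follows from Theorem \ref{weighted}.
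\end{proof}

\section*{Appendix}

Here we prove Lemma \ref{kernel}. For fixed $\eta_W$ and $\zeta$, the number $k_W(\eta,\zeta)$ is a real analytic function $p$ of the finitely many parameters $J_{uu'}$ and $b_u$, $u,u'\in W$, in \eqref{dlr}. For $T<\infty$ it is an entry of the exponential of a matrix with analytic entries, and for $T=\infty$ it is given by \eqref{dlr} itself. Up to translation, the functions $p$ do not depend on $W$.

Choose $r_0\le1$ and $M$ such that all these functions are holomorphic and bounded by $M$ within distance $2r_0$, in the maximum norm, of the real cube on which all parameters lie in $[-N,N]$. If $\|\Psi-\Phi\|_v<r_0$ and $\eta_y\in[-1,1]$ for $y\notin W$, then the parameters are within distance $r_0$ of this cube. This defines $k_W^\Psi$. Its row sums equal $1$ by the identity theorem.

Let $B\subseteq W^c$ have $n$ points. Then $\nabla_Bk_W^\Psi$ is the integral over $[-1,1]^B$ of the mixed derivative with respect to $\eta_x$, $x\in B$. Since $\partial/\partial\eta_x=\sum_{u\in W}J_{ux}\,\partial/\partial b_u$, Cauchy's estimates give
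$$
\delta_B\big(k_W^\Psi(\cdot,\zeta)\big)\le M\,n!\,(2/r_0)^n\prod_{x\in B}j(x),\qquad j(x)=\sum_{u\in W}|J_{ux}| .
$$
For an arbitrary finite set $B$ we have
$$
\delta_B\le2^{|V|}\delta_{B\setminus W},\qquad v_W(B)\le2\prod_{x\in B\setminus W}v_W(\{x\}).
$$
Moreover $v_W(\{x\})\le2v(x-u)$ for each $u\in W$, so that
$$
\sum_xj(x)v_W(\{x\})\le2|V|(N+1).
$$
The sum of $\prod_{x\in B}j(x)v_W(\{x\})$ over the $n$-point sets $B$ is therefore at most $(2|V|(N+1))^n/n!$. Summing also over $\zeta$ and over the subsets of $W$, we obtain for $\lambda\le1$
$$
[k_W^\Psi]_\lambda\le2\cdot8^{|V|}M\sum_{n\ge0}\Big(\frac{4\lambda|V|(N+1)}{r_0}\Big)^n .
$$
This proves the bound with $\lambda_0=r_0/(8|V|(N+1))$. Holomorphy in the norm $[\,\cdot\,]_{\lambda_0}$ follows from (H1), applied to point evaluations.

\end{document}
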